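# Closed-form rates for rare processes in ultrahigh-energy tau-lepton transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muon pair production and Primakoff pion production by ultrahigh-energy tau leptons were recently evaluated numerically, with energy losses of 0.6% and 0.2% of that from electron pairs. We solve both problems analytically. For $\tau N\to\tau\mu^+\mu^-N$ we include all tree-level graphs in the atomic field and keep the full dependence on the lepton mass ratio. The high-energy loss lies between two explicit bounds, valid for any form factor. In both water and rock they fix it at 0.156 times the bremsstrahlung loss. For $\tau N\to\tau\pi^0N$, we show that the earlier value and its growth with energy result from the use of a pointlike vertex. With the measured transition form factor, the loss saturates at 0.009% of the electron pair loss, which is 22 times smaller at 1 EeV. The $\eta$ contributes as much as the pion, and the $\eta'$ contributes more. We also derive the total dimuon cross section through its energy-independent term. The coherent interaction length of an EeV tau in standard rock is about 7.5 km.

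## I. Introduction

IceCube and KM3NeT have extended neutrino astronomy to the PeV scale and beyond [1]. Many planned telescopes will search for tau neutrinos through tau leptons that cross kilometers of rock or water. Interpreting these events requires the rates at which a tau loses energy and produces penetrating secondaries. Transport calculations routinely include ionization, bremsstrahlung, electron pair production and photonuclear scattering [2].

Huang [3] recently added muon pair production and Primakoff $\pi^0$ production, integrating the phase space numerically in the formalism of Bulmahn and Reno [4]. At 1 EeV their losses were found to be 0.6% and 0.2% of the electron pair loss, and the dimuon cross section in standard rock was $1.8\times10^{-29}\ {\rm cm^2}$. That calculation keeps only the two-photon graphs and treats the $\pi^0\gamma\gamma$ vertex as pointlike. It gives no analytic expression for the integrated rates.

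The classical analytic results do not cover this case. Racah's total cross section [5] applies to unscreened point charges. Kel'ner [6] obtained the screened differential cross section. The energy loss of Kel'ner and Kotov [7] (see also Ref. [8]) assumes a point nucleus and is expanded in the ratio of the lepton masses. Kel'ner, Kokoulin and Petrukhin [9] gave an approximate parameterization for muon pairs produced by muons. For muon pair photoproduction, Ref. [10] showed that the nuclear form factor allows an expansion in the momentum transfer, an idea that we use below. Graphs with a timelike photon appear in Ref. [6] and in a recent study of tau pair production by muons [11]. The role of transition form factors in Primakoff electroproduction is well known in meson physics [12].

In this work, we obtain the energy loss of both channels in closed form. For muon pairs, a positivity property turns the expansion in momentum transfer into upper and lower bounds. Their coefficients follow from a Mellin transform in the mass ratio, a technique familiar from lepton magnetic moments [13]. For the pion, we reproduce the result of Ref. [3] with a pointlike vertex and show that the physical rate is more than an order of magnitude lower. All our numbers are evaluations of the formulas given here.

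The cross sections are derived in Sec. II and applied to water and rock in Sec. III. Section IV summarizes the results and their limitations.

## II. Cross sections

Let $E$ and $M$ be the tau energy and mass, and $m$ the muon mass. We write $\bar y=1-y$ for any fraction $y$, and

$$\rho=m/M=0.05946,\qquad x=\rho^2,\qquad \ell=-\ln x=5.6449 .$$

The atom is a static source with form factor $ZF(t)$, which includes screening and nuclear size. We work at lowest order in $\alpha$. The energy loss parameter is $\beta=(N_{\rm A}/A)\int y\,d\sigma$, where $y$ is the fraction of energy lost. We define

$$L_n=\int_0^\infty\frac{dt}{t}\Big(\frac{t}{m^2}\Big)^nF^2(t),\qquad 
\beta_0=\frac{N_{\rm A}}{A}\,\frac{2Z^2\alpha^3L_0}{M^2}.\tag{1}$$

As shown below, $\beta_0$ is the bremsstrahlung loss of the tau. For a compound, $Z^2L_n$ and $A$ are each summed over the molecule.

The energy losses are computed in the limit $E\to\infty$ of complete screening, in which the longitudinal momentum transfer $\delta$ is neglected. For an atomic radius $a$, the small parameter is $mMa/E\simeq2\times10^{-5}$ at 1 EeV. When $\delta$ matters, $L_0$ is replaced by the equivalent photon flux of the atom [14],

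$$\chi(\delta)=\int_{\delta^2}^\infty\frac{dt}{t}\Big(1-\frac{\delta^2}{t}\Big)F^2
=\int\frac{dj}{2\pi i}\,\frac{2L_{j/2}}{j(j+2)}\Big(\frac m\delta\Big)^j,\qquad {\rm Re}\,j>0 .\tag{2}$$

On the tau side we keep the full dependence on the photon virtuality $Q^2$. In terms of the transverse and longitudinal photon–atom cross sections [8, 15],

$$\frac{d\sigma}{dy\,dQ^2}=\frac{\alpha}{\pi yQ^2}\,(f_T\sigma_T+f_L\sigma_L),\qquad 
f_T=\bar y+\frac{y^2}{2}-\frac{M^2y^2}{Q^2},\qquad f_L=\bar y .\tag{3}$$

Here $Q^2\ge M^2y^2/\bar y$, so both fluxes are nonnegative. We need their moments

$$W_i^{(h)}(s)=\int_0^1dy\,y^{h-1}\int\frac{dQ^2}{Q^2}\Big(\frac{Q^2}{M^2}\Big)^{-s}f_i ,\qquad 0<{\rm Re}\,s<\tfrac12{\rm Re}\,h .$$

The $Q^2$ integral gives $(y^2/\bar y)^{-s}$ times $\bar y/[s(s+1)]+y^2/(2s)$ for $T$, and times $\bar y/s$ for $L$. The $y$ integrals are then beta functions:

$$W_T^{(h)}=G\Big[1+\frac{(h-2s)(h+1-2s)}{2(h+2-s)}\Big],\qquad W_L^{(h)}=(1+s)\,G,\qquad 
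G=\frac{\Gamma(s)\Gamma(h-2s)}{\Gamma(h+2-s)} .\tag{4}$$

### A. Cross section for muon pair production

There are two classes of graphs. In the two-photon graphs, the atomic field acts on the muons. In the Compton graphs, it acts on the tau, which emits a timelike photon. The pair is even under charge conjugation in the first class and odd in the second. Their interference therefore vanishes in $d\sigma/dy$, and $\beta_{\mu\mu}=\beta_{\gamma\gamma}+\beta_{\rm C}$.

#### 1. Two-photon graphs

Let $z$ be the fraction of the pair energy carried by one muon, and $\epsilon^2=m^2+z\bar zQ^2$. The standard high-energy Born cross sections are [10, 16]

$$\begin{aligned}
\sigma_T&=2Z^2\alpha^3\int\frac{dt}{t^2}F^2\int_0^1dz\,\big[(1-2z\bar z)I_1+m^2I_0\big],\\
\sigma_L&=2Z^2\alpha^3\int\frac{dt}{t^2}F^2\int_0^1dz\;4Q^2(z\bar z)^2I_0 .
\end{aligned}\tag{5}$$

With $t=\mathbf q^2$, $D=\mathbf k^2+\epsilon^2$ and $D'=(\mathbf k+\mathbf q)^2+\epsilon^2$, the transverse integrals are

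$$\begin{aligned}
I_0&=\int\frac{d^2k}{\pi}\Big(\frac1D-\frac1{D'}\Big)^2=\frac{t}{\epsilon^4}\int_0^1\frac{2u\bar u\,du}{1+u\bar u\,t/\epsilon^2},\\
I_1&=\int\frac{d^2k}{\pi}\Big(\frac{\mathbf k}{D}-\frac{\mathbf k+\mathbf q}{D'}\Big)^2=\frac{t}{\epsilon^2}\int_0^1\frac{(1-2u\bar u)\,du}{1+u\bar u\,t/\epsilon^2}.
\end{aligned}\tag{6}$$

The first result follows from $\int d^2k/(\pi DD')=\int_0^1 du/(\epsilon^2+u\bar ut)$. The second follows because the integrand of $I_1+\epsilon^2I_0$ equals $t/(DD')$.

All weights in Eqs. (3), (5) and (6) are nonnegative. Hence there is a positive measure $d\mu$ in the variable $v=u\bar u\,m^2/\epsilon^2\le1/4$, independent of the target, such that

$$\frac{\beta_{\gamma\gamma}}{\beta_0}=\frac{2\alpha}{3\pi L_0}\int\frac{dt}{t}F^2(t)\int\frac{d\mu(v)}{1+vt/m^2}.\tag{7}$$

We now compute its moments $K_n=\int v^n d\mu$ for real $n\ge0$. Put $\xi=\epsilon^2/m^2$ and $c_n=\Gamma(n+1)^2/[(2n+3)\Gamma(2n+2)]$. The $u$ integral gives

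$$\begin{aligned}
K_n&=\frac{3}{2x}\int_0^1dy\int\frac{dQ^2}{Q^2}\,(f_Tg_T+f_Lg_L),\\
g_T&=c_n\int_0^1dz\,\big[(n+2)(1-2z\bar z)\,\xi^{-n-1}+(n+1)\,\xi^{-n-2}\big],\\
g_L&=4(n+1)\,c_n\int_0^1dz\,z\bar z\,(\xi-1)\,\xi^{-n-2}.
\end{aligned}\tag{8}$$

Take the Mellin transforms $\tilde g_i=\int_0^\infty(dQ^2/Q^2)(Q^2/m^2)^sg_i$ and set $\nu=1-s$. The $Q^2$ and $z$ integrals are beta functions, with the result

$$\begin{pmatrix}\tilde g_T\\ \tilde g_L\end{pmatrix}
=\frac{2\Gamma(n+2)}{\Gamma(2n+4)}\,\frac{\Gamma(1-\nu)\Gamma(n+\nu)\Gamma(\nu)^2}{(2\nu+1)\Gamma(2\nu)}
\begin{pmatrix}2\nu^2+(n+1)(3\nu+2)\\ 2\nu(1-\nu)\end{pmatrix}.\tag{9}$$

At $h=1$, Eq. (4) becomes

$$\big(W_T^{(1)},\,W_L^{(1)}\big)=\frac{\Gamma(1-\nu)\Gamma(2\nu-1)}{\Gamma(3+\nu)}\,\big(2\nu^2+2,\ 4-\nu^2\big).$$

Mellin inversion of Eq. (8) gives $K_n=\frac{3}{2x}\int\frac{ds}{2\pi i}\,x^s\sum_i\tilde g_iW_i^{(1)}$. With the notation

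$$\mathcal I[R]=\int_{\frac12<{\rm Re}\,\nu<1}\frac{d\nu}{2\pi i}\;x^{-\nu}\,\frac{\pi^2}{\sin^2\pi\nu}\,R(\nu),$$

the reflection formula reduces this to

$$K_n=\frac{6\,\Gamma(n+2)}{\Gamma(2n+4)}\;
\mathcal I\left[\frac{\Gamma(\nu+n)}{\Gamma(\nu+3)}\,\frac{3\nu^4+2\nu^3+7\nu+2+n(3\nu+2)(\nu^2+1)}{4\nu^2-1}\right].\tag{10}$$

This holds for every mass ratio. For integer $n$ the argument of $\mathcal I$ is rational. The function $\pi^2/\sin^2\pi\nu$ is the Mellin transform of $\ln w/(w-1)$, so $\mathcal I[1]=\ell/(1-x)$, and for $b\le1/2$

$$T_b\equiv\mathcal I\Big[\frac1{\nu-b}\Big]=x^{-b}\int_x^\infty dw\,\frac{w^{b-1}\ln w}{w-1},\qquad 
T_{b-1}=xT_b+\frac{\ell}{1-b}-\frac1{(1-b)^2}.\tag{11}$$

The recursion leaves two functions, which for $\rho<1$ are

$$\begin{aligned}
T_{1/2}&=\frac1\rho\Big[\pi^2-\ell\ln\frac{1+\rho}{1-\rho}-2{\rm Li}_2(\rho)+2{\rm Li}_2(-\rho)\Big],\\
T_0&=\frac{\pi^2}{6}+\frac{\ell^2}{2}+{\rm Li}_2(1-x).
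\end{aligned}\tag{12}$$

Partial fractions in Eq. (10) give $K_0=\frac{19}{24}T_{1/2}-T_0-\frac{25}{24}T_{-1/2}+\frac43T_{-1}+\frac23T_{-2}$, that is,

$$K_0=\frac{19-25x}{24}\,T_{1/2}-\frac{3-4x-2x^2}{3}\,T_0-\frac{5-8x}{12}\,\ell+\frac{8-2x}{3}.\tag{13}$$

In the same way,

$$K_1=\frac1{10}\Big[\frac{3\ell}{4(1-x)}+\frac{11}{16}T_{1/2}+\frac5{16}T_{-1/2}-2T_{-1}\Big].\tag{14}$$

Expansions at small $\rho$ follow by closing the contour to the left:

$$K_0=\frac{19\pi^2}{24\rho}-\frac{\ell^2}{2}-2\ell-\frac12-\frac{\pi^2}{3}+O(\rho),\qquad 
K_2=\frac1{140}\Big[\frac{47\pi^2}{32\rho}-3\ell-5+O(\rho)\Big].\tag{15}$$

The first two terms of $K_0$ reproduce the factor $1-(48/19\pi^2)\rho\ln^2\rho$ of Kel'ner and Kotov, quoted in Eqs. (26) and (27) of Ref. [8]. For the tau and muon masses, $T_{1/2}=150.679$ and $T_0=19.199$, and we find

$$K_0=99.95,\qquad K_1=10.086,\qquad K_2=1.58 .\tag{16}$$

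The two previously known terms alone would give $K_0=115.5$.

#### 2. Compton graphs

The emission of a photon of mass $V$, summed over its three polarizations, has the cross section [17]

$$y\frac{d\sigma}{dy}=2Z^2\alpha^3\int\frac{dt}{t^2}F^2\,\big[(1+\bar y^2)I_1+(M^2y^4+2\bar y^2V^2)I_0\big].\tag{17}$$

Here $I_{0,1}$ are given by Eq. (6) with $t\to y^2t$ and $\epsilon^2\to\eta^2=M^2y^2+\bar yV^2$. The denominators $1+u\bar uy^2t/\eta^2$ lie between 1 and $1+t/(4M^2)$. Replacing them by 1 thus overestimates the loss by a fraction of at most $xL_1/(4L_0)$, which is below $10^{-4}$ in water and rock. The loss then equals $\beta_0\,B(V^2)$, with

$$B=\frac{M^2}{3}\int_0^1dy\,y^2\Big[\frac{2(1+\bar y^2)}{\eta^2}+\frac{M^2y^4+2\bar y^2V^2}{\eta^4}\Big].$$

Since $B(0)=1$, $\beta_0$ is the bremsstrahlung loss to this accuracy. The Mellin transform of $B$ is

$$\begin{aligned}
\int_0^\infty\frac{dV^2}{V^2}\Big(\frac{V^2}{M^2}\Big)^\nu B&=\frac{\pi}{3\sin\pi\nu}\int_0^1dy\,y^{2\nu}\bar y^{-\nu}\big[(4+2\nu)\bar y+(3-\nu)y^2\big]\\
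&=\frac{2\pi}{3\sin\pi\nu}\,\frac{\Gamma(2\nu+1)\Gamma(1-\nu)}{\Gamma(\nu+4)}\,(9+7\nu-\nu^2-3\nu^3).
\end{aligned}\tag{18}$$

The photon converts into a pair with the one-loop spectral weight $\frac{2\alpha}{\pi}\frac{dV^2}{V^2}\int_0^1 dz\,z\bar z\,\theta(z\bar zV^2-m^2)$. Integrating $(V^2/M^2)^{-\nu}$ against this weight gives $2\alpha x^{-\nu}\Gamma(2+\nu)^2/[\pi\nu\,\Gamma(4+2\nu)]$. Therefore $\beta_{\rm C}/\beta_0=(2\alpha/3\pi)K_{\rm C}$, where

$$\begin{aligned}
K_{\rm C}&=\mathcal I\Big[\frac{9+7\nu-\nu^2-3\nu^3}{(2\nu+1)(2\nu+3)(\nu+2)(\nu+3)}\Big]=\frac38T_{-1/2}-\frac{17}{8}T_{-3/2}+5T_{-2}-4T_{-3}\\
&=\frac{x(3-17x)}{8}T_{1/2}+x^2(5-4x)T_0+\Big(\frac12-\frac{5x}{4}-4x^2\Big)\ell-\frac{49}{36}+\frac{9x}{2}+4x^2 .
\end{aligned}\tag{19}$$

Its value is $K_{\rm C}=1.649$, so the graphs omitted in Ref. [3] add about 1.7%.

We now apply $1-w\le(1+w)^{-1}\le1-w+w^2$, valid for $w\ge0$, to Eq. (7). Adding the Compton graphs gives the main result for this channel:

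$$\boxed{\;-\frac{xK_{\rm C}L_1}{4L_0}\;\le\;\frac{3\pi}{2\alpha}\frac{\beta_{\mu\mu}}{\beta_0}-\Big(K_0+K_{\rm C}-K_1\frac{L_1}{L_0}\Big)\;\le\;\frac{\min(K_1L_1,\,K_2L_2)}{L_0}\;}\tag{20}$$

The alternative $K_1L_1$ on the right comes from $(1+w)^{-1}\le1$. The inequalities hold for any form factor with finite $L_0$ and $L_1$. They do not require the expansion in $t/m^2$ to converge.

#### 3. Total cross section

Soft pairs are not completely screened, and they matter for the total cross section. We work at leading order in $t/m^2$ and use Eq. (2) with $\delta=D/(2yEz\bar z)$.

At small $\mathbf q$, the azimuthally averaged integrands of $I_1$ and $I_0$ are $t(D^{-2}-2\epsilon^2k^2D^{-4})$ and $2tk^2D^{-4}$. Including the factor $D^{-j}$ from Eq. (2), their $k^2$ integrals are

$$\frac{(j^2+3j+4)\,t\,\epsilon^{-2-2j}}{(1+j)(2+j)(3+j)}\qquad{\rm and}\qquad\frac{2t\,\epsilon^{-4-2j}}{(2+j)(3+j)} .$$

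The remaining integrals are done as in Eq. (9), now with $h=j$ and $\nu=1+j-s$:

$$\begin{aligned}
\sigma_{\gamma\gamma}={}&\frac{2Z^2\alpha^4}{\pi m^2}\int\frac{dj\,ds}{(2\pi i)^2}\,\frac{2L_{j/2}}{j(j+2)}\Big(\frac{2E}{m}\Big)^j\frac{x^s\,\Gamma(s)\Gamma(\nu)^3}{(2\nu+1)\Gamma(2\nu)\Gamma(4+j)}\\
&\times\Big\{\big[(j^2+3j+4)(\nu+1)+2\nu(2\nu+1)\big]W_T^{(j)}+4s\nu\,W_L^{(j)}\Big\}.
\end{aligned}\tag{21}$$

We start from $0<2\,{\rm Re}\,s<{\rm Re}\,j<1/2$ and move the $s$ contour to ${\rm Re}\,s=1/4$. It crosses the pole at $s=j/2$, which contributes

$$\frac{4Z^2\alpha^4}{\pi m^2}\int\frac{dj}{2\pi i}\,\frac{2L_{j/2}}{j(j+2)}\Big(\frac{2E}{M}\Big)^j\,
\frac{\Gamma(1+s)^4\,(7+15s+13s^2+4s^3)}{s^2\,\Gamma(4+2s)^2}\bigg|_{s=j/2}.\tag{22}$$

Up to inverse powers of $E$, this is the residue at $j=0$. There the factor multiplying $L_{j/2}(2E/M)^j$ in the integrand is

$$\frac{7}{9j^3}\exp\Big[-\frac{65}{21}j+\Big(\frac{607}{441}-\frac{\pi^2}{12}\Big)j^2+O(j^3)\Big].$$

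As a check, removing the flux factor $2/(j+2)$ turns $65/21$ into the Bethe–Heitler constant $109/42$.

The integral along the shifted contour has only a simple pole at $j=0$. It gives a constant that describes the tau recoil. The Compton graphs give another constant, obtained from Eq. (18) with one power of $y$ removed. Altogether,

$$\boxed{\;\sigma_{\mu\mu}=\frac{14Z^2\alpha^4}{9\pi m^2}\int\frac{dt}{t}F^2(t)\left[\Big(\ln\frac{2E\sqrt t}{mM}-\frac{65}{21}\Big)^2+\frac{1214}{441}-\frac{\pi^2}{6}+C\right]\;}\tag{23}$$

where the recoil and Compton constants sum to

$$C=\frac{3x}{7}\,\mathcal I\left[\frac{3\nu^4-\nu^3+3\nu+2}{\nu(\nu^2-1)(4\nu^2-1)}+\frac{4+3\nu+2\nu^2-3\nu^3}{\nu(2\nu+1)(2\nu+3)(\nu+2)}\right]=-0.49 .\tag{24}$$

Equation (23) is an asymptotic formula with relative corrections of order $L_1/L_0$. Their size can be estimated from the $\ln^2E$ term, whose coefficient is proportional to $\sigma_T(Q^2=0)$. By Eqs. (5) and (6), its integrand acquires the factor $1-6t/(35m^2)+\dots$, which lowers the cross section in rock by about 2% at 1 EeV.

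### B. Cross section for Primakoff meson production

For a pseudoscalar meson $P$, we write the two-photon vertex as $e^2g_Pf(Q^2,t)\,\epsilon_{\mu\nu\rho\sigma}q^\rho Q^\sigma$ with $f(0,0)=1$. The two-photon width is $\Gamma_P=\pi\alpha^2g_P^2m_P^3/4$.

In the static potential $ZeF/t$, a transverse photon of energy $\omega$ and polarization $\mathbf e$ has an amplitude of modulus $Ze^3g_PfF\,\omega\,|\mathbf e\times\mathbf q_\perp|/t$. The longitudinal amplitude vanishes. Using $d\sigma=|\mathcal M|^2d^2q_\perp/(16\pi^2\omega^2)$, we recover the usual Primakoff formula

$$\sigma_T=\frac{8\pi Z^2\alpha\,\Gamma_P}{m_P^3}\,f^2(Q^2)\,\chi(\delta),\qquad \delta=\frac{m_P^2+Q^2}{2yE}.\tag{25}$$

We have set $t=0$ in $f$. A vector meson pole in $t$ would lower the loss in water or rock by less than 0.4%. Inserting Eq. (25) in Eq. (3) gives

$$\frac{\beta_P}{\beta_0}=\frac{4M^2\Gamma_P}{\alpha\,m_P^3}\,H,\qquad 
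H=\int_0^1dy\int\frac{dQ^2}{Q^2}\,f_T\,f^2(Q^2)\,\frac{\chi(\delta)}{L_0}.\tag{26}$$

Consider first the pointlike vertex $f=1$ of Ref. [3]. The $Q^2$ integral is then cut off only by the condition $\delta^2<t$. At fixed $t$ and large $E$ it equals

$$\Big(\bar y+\frac{y^2}{2}\Big)\Big[\ln\frac{2E\sqrt t\,\bar y}{M^2y}-\frac12\Big]-\bar y .$$

Integrating over $y$ and $t$, we obtain

$$H_{\rm point}=\frac23\ln\frac{2E\,q_*}{M^2}-\frac7{12},\qquad \ln q_*=\frac1{L_0}\int\frac{dt}{t}F^2\ln\sqrt t .\tag{27}$$

This explains the growth with energy seen in Ref. [3]. In water and rock $q_*\simeq1.2$ MeV, so at 1 EeV the logarithm is collected over $M^2\lesssim Q^2\lesssim10^6\ {\rm GeV^2}$. The photon from the nucleus is nearly real, but the photon from the tau is far off shell. The pointlike vertex fails throughout this range, where $f$ falls as $1/Q^2$ [18, 19].

With a falling form factor, the integral converges and $\chi\to L_0$. We integrate over $y$ first, up to the value $Y$ defined by $Q^2=M^2Y^2/\bar Y$. This gives $\int_0^Y f_T\,dy=Y(4-Y+Y^2)/6\le2/3$. Since $dQ^2/Q^2=(2-Y)\,dY/(Y\bar Y)$,

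$$H=\frac16\int_0^1\frac{dY}{\bar Y}\,\big(4+3\bar Y+\bar Y^3\big)\,f^2\big(M^2Y^2/\bar Y\big).\tag{28}$$

Because $\chi\le L_0$, the loss approaches this limit from below.

The data are described by $f=(1+Q^2/\Lambda_P^2)^{-1}$ [19]. With $\lambda=\Lambda_P^2/M^2$, the integrand of Eq. (28) is $\lambda^2\bar Y(4+3\bar Y+\bar Y^3)/(Y^2+\lambda\bar Y)^2$. Its integral is elementary:

$$\boxed{\;H=\frac\lambda6\left[\frac{2(4+2\lambda-4\lambda^2+\lambda^3)}{\sqrt{\lambda(4-\lambda)}}\arccos\frac{\sqrt\lambda}{2}+\lambda(2-\lambda)\ln\lambda+2\lambda-1\right]\;}\tag{29}$$

For $\Lambda_\pi=776$ MeV we find $H=0.390$. The pointlike value at 1 EeV is $H_{\rm point}=8.4$, larger by a factor of 22.

A large suppression follows even without the monopole shape. Assume only that $|f|\le\min(1,\,1.1\ {\rm GeV^2}/Q^2)$. This allows $Q^2g_\pi f$ to reach 0.30 GeV, or 1.6 times its asymptotic QCD value [18]. The region $Q^2<1.1\ {\rm GeV^2}$ corresponds to $Y<Y_0=0.441$ and contributes at most

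$$\tfrac16\big[-4\ln\bar Y_0+3Y_0+\tfrac13(1-\bar Y_0^3)\big]<0.66 .$$

The remaining region contributes at most $\frac23\cdot\frac12$. Thus $H<1$ at all energies.

## III. Observable effects

For numerical values we take

$$F^2=\Big(\frac{a^2t}{1+a^2t}\Big)^2e^{-r^2t/3},\qquad m_ea=e^{L_{\rm rad}-1/2}.$$

Tsai's radiation logarithm is $L_{\rm rad}=\ln(184.15\,Z^{-1/3})$, or 5.31 for hydrogen [14]. The charge radii are $r=0.84$, 2.70 and 2.99 fm for hydrogen, oxygen and standard rock ($Z=11$, $A=22$). Since $a\gg r$,

$$L_0=\ln\frac{3a^2}{r^2}-1-\gamma_{\rm E},\qquad L_1=\frac{3}{m^2r^2},\qquad L_2=L_1^2 .\tag{30}$$

For the three atoms, $(L_0,L_1)=(21.40,\,14.8)$, $(17.49,\,1.435)$ and $(17.08,\,1.170)$, respectively.

### A. Energy loss contributions

Applying Eq. (20) to each atom, we obtain

$$0.1556<\frac{\beta_{\mu\mu}}{\beta_0}<0.1564\quad\text{(water)},\qquad 
0.1562<\frac{\beta_{\mu\mu}}{\beta_0}<0.1565\quad\text{(rock)}.\tag{31}$$

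Both intervals lie within about 1% of the material-independent value $(2\alpha/3\pi)(K_0+K_{\rm C})=0.1573$.

The electron pair loss, needed for comparison, also follows from Eq. (10). For a screened point charge, the $t$ integral in Eq. (7) equals $\ln(m^2a^2/v)-1$. The double integral there is therefore

$$K_0\,[\ln(m^2a^2)-1]-K_0',\qquad K_0'=\partial_nK_n\big|_{n=0}.\tag{32}$$

For $m\to m_e$, the pole at $\nu=1/2$ dominates and gives $-K_0'/K_0=\frac83+2\ln2-\frac{14}{19}$. We recover a loss of the known form [7],

$$\beta_{ee}=\frac{N_{\rm A}}{A}\,\frac{19\pi}{9}\,\frac{Z^2\alpha^4}{m_eM}\Big(L_{\rm rad}+\ln2-\frac2{57}\Big),\tag{33}$$

with mass corrections of about 1%.

Table I collects the results. For $\pi^0$, $\eta$ and $\eta'$ we use $\Gamma_P=7.80$ eV, 0.515 keV and 4.34 keV [20], and $\Lambda_P=776$, 774 and 859 MeV [19]. These inputs are uncertain by a few percent.

**Table I.** Coherent energy loss parameters of the tau in complete screening. The pointlike entry has no high-energy limit and is evaluated at 1 EeV.

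| Channel | $\beta/\beta_0$ | Water (cm²/g) | Rock (cm²/g) | $\beta/\beta_{ee}$ in water |
|---|---|---|---|---|
| $e^+e^-$ | 25 | $9.3\times10^{-8}$ | $1.36\times10^{-7}$ | 1 |
| Bremsstrahlung | 1 | $3.72\times10^{-9}$ | $5.42\times10^{-9}$ | 4.0% |
| $\mu^+\mu^-$ | 0.156 | $5.81\times10^{-10}$ | $8.48\times10^{-10}$ | 0.63% |
| $\pi^0$ | $2.1\times10^{-3}$ | $8.0\times10^{-12}$ | $1.2\times10^{-11}$ | 0.0086% |
| $\eta$ | $2.1\times10^{-3}$ | $7.8\times10^{-12}$ | $1.1\times10^{-11}$ | 0.0085% |
| $\eta'$ | $3.6\times10^{-3}$ | $1.4\times10^{-11}$ | $2.0\times10^{-11}$ | 0.015% |
| $\pi^0$, pointlike | $4.6\times10^{-2}$ | $1.7\times10^{-10}$ | $2.5\times10^{-10}$ | 0.19% |

The muon pair entry and the pointlike pion entry reproduce the 0.6% and 0.2% of Ref. [3]. The physical pion loss, however, is only 1.4% of the muon pair loss, whereas Ref. [3] implies about one third. The pion supplies just over a quarter of the loss to the three pseudoscalars, because $\Gamma_P/m_P^3$ is similar for all three.

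Equation (32) also gives the two-photon production of muon pairs on atomic electrons. At high energy these act as $Z$ independent unit charges, with $L_{\rm rad}$ replaced by $\ln(1194\,Z^{-2/3})$, or 6.144 for hydrogen [14]. The poles at $\nu=1/2$ and $\nu=0$ contribute $-435.8$ and $+150.7$ to $K_0'$, and the following ones bring it to $-284$. Atomic electrons therefore raise the coherent $\beta_{\mu\mu}$ of Table I by 20% in water and 12% in rock.

### B. Dimuon signal from tau

The logarithmic integrals in Eq. (23) are derivatives at $n=0$ of

$$L_n\simeq\Gamma(n)\,L_1^{\,n}+\Gamma(-n)\,\Gamma(2+n)\,(ma)^{-2n}.$$

For standard rock at 1 EeV, the integral in Eq. (23) is $3.12\times10^3$ and its prefactor is $5.93\times10^{-33}\ {\rm cm^2}$. Thus

$$\sigma_{\mu\mu}=1.85\times10^{-29}\ {\rm cm^2},\tag{34}$$

before the reduction of about 2% estimated above. This agrees with the numerical value $1.8\times10^{-29}\ {\rm cm^2}$ of Ref. [3], with no adjusted parameter.

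At a density of $2.65\ {\rm g/cm^3}$, the coherent interaction length is about 7.5 km. The cross section of Ref. [3] similarly corresponds to 7.7 km. The 6 km quoted there is thus shorter than coherent scattering alone gives at this density.

The ratio of the loss to the cross section fixes the mean energy of each muon:

$$\langle E_\mu\rangle=\frac{E}{2}\,\frac{A\,\beta_{\mu\mu}}{N_{\rm A}\,\sigma_{\mu\mu}}\simeq0.8\ {\rm PeV}\qquad(E=1\ {\rm EeV}).\tag{35}$$

The spectrum spans many decades. The average of 1.3 TeV given in Ref. [3] may describe a typical muon, but it is not the arithmetic mean.

## IV. Discussion

We have obtained analytic rates for muon pair and Primakoff meson production by ultrahigh-energy taus. Equation (20), with Eqs. (13), (14) and (19), bounds the muon pair loss for any mass ratio and any form factor with finite $L_0$ and $L_1$. In a transport code, the coherent loss can be included as 0.156 times the coherent bremsstrahlung loss. Equation (23) gives the dimuon rate in terms of three logarithmic moments of the form factor, with no phase-space integration.

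For the pion, Eq. (29) changes both the size and the energy dependence of the earlier result. The loss saturates, and at 1 EeV it is 22 times below the pointlike value. The $\pi^0$, $\eta$ and $\eta'$ together amount to 0.03% of the electron pair loss.

The bounds apply to the Born cross section in the limit of complete screening. They do not cover finite-energy terms, higher orders in $\alpha$ or $Z\alpha$, or nuclear breakup. The absolute rates also inherit the uncertainty of $L_0$, which nearly cancels in the ratios to $\beta_0$. The electron pair loss used for comparison is that of isolated atoms, without medium suppression. The pair formulas apply to other leptons provided the projectile differs in flavor from the pair, since identical leptons require exchange graphs. Whether the dimuon topologies proposed in Ref. [3] can be identified depends on the detector response, which we have not studied.
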